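\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp Scaling Relations at the Transition to Chaos:\\ Cauchy-Preserving Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical exponent $\nu$ of the Lyapunov exponent is known to be $\frac12$ for the extended super generalised Boole transformations. We study the whole class of maps that send Cauchy distributions to Cauchy distributions. For each finite number of branches, we determine exactly which pairs of Lyapunov exponent $\lambda$ and correlation decay rate $\kappa$ occur. This gives the scaling relation $\nu=\nu_\kappa/2$ for every family with a bounded number of branches, where $\nu_\kappa$ is the critical exponent of $\kappa$. It also replaces Pommerenke's entropy bound for inner functions by the optimal one. For every rational map $R$ in the class, we prove $\lambda\sim A|\alpha-\alpha_c|^{1/2}$ at every transition of the family $\alpha R$ to chaos. Finally, we locate the boundary of this universality class. For maps with infinitely many branches that bifurcate from the identity, we give a necessary and sufficient condition for the square-root law, and we derive the relation $\nu=(1-D_\nu)/(2-D_\nu)$ with the R\'enyi dimensions of the poles. Every exponent in $(0,\frac12]$ occurs.
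\end{abstract}

\section{Introduction}

When a stable state gives way to chaos through intermittency, the Lyapunov exponent is expected to rise from zero as
\[
\lambda\sim A\,|\alpha-\alpha_c|^{\nu},
\]
where $\alpha_c$ is the critical value of a parameter $\alpha$. Pomeau and Manneville \cite{PM} predicted $\nu=\frac12$, and Hirsch, Huberman and Scalapino \cite{HHS} developed the theory of the laminar phases. Homburg and Young \cite{HY} proved asymptotic formulae for the laminar frequency in unimodal families, along parameter sets of positive density.

Exact values of $\nu$ have come from solvable maps. Jafarizadeh et al.\ \cite{JBKN} computed the entropy of a hierarchy of trigonometric maps. Umeno and Okubo \cite{UO} did so for the generalised Boole (GB) transformations. Okubo and Umeno obtained $\nu=\frac12$ for the super generalised Boole transformations \cite{OU18} and for their extension, the ESGB transformations \cite{OU21}. Up to a change of coordinate, these form a single one-parameter family for each number $K$ of branches. Both papers end by asking for a scaling relation between $\nu$ and other critical exponents.

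These maps belong to a much larger class, the inner functions of the upper half-plane. Suppose that such a map has a fixed point in the half-plane with multiplier of modulus $r$. Pommerenke \cite{Po} proved that $\lambda\ge c(1-r)$ for an absolute constant $c>0$. Evdoridou, Fagella, Rippon and Stallard \cite{EFRS} recently generalised his bound for compositions of varying maps. The estimate is linear in $1-r$, so it does not detect the exponent $\frac12$.

In this paper, we prove that every chaotic map of the class with $K$ branches satisfies
\begin{equation}\label{eq:intro}
\sqrt{1-r^2}\ \le\ e^{\lambda}-1\ \le\ (K-1)\sqrt{1-r^2},
\end{equation}
and we find the exact range of $\lambda$ for each finite $K$ and each $r$ (Theorem~\ref{th:main}). The lower bound is optimal and also holds for $K=\infty$. Since $\kappa=-\log r$ is the decay rate of correlations, \eqref{eq:intro} supplies a scaling relation of the requested kind (Corollary~\ref{co:scaling}).

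We then compute the exponents themselves. Theorem~\ref{th:scaled} extends the main theorem of \cite{OU21} from one family for each $K$ to all families $\alpha R$ with $R$ rational, and to many with infinitely many branches. Theorem~\ref{th:fractal} shows how the value $\frac12$ fails when the poles form a fractal.

The upper bound comes from an inequality for general piecewise monotone maps (Theorem~\ref{th:step}). That inequality also identifies the power-law tail on which $\nu$ depends: it is the tail of the steps of the orbit, measured in the coordinate in which the invariant density is uniform.

\section{Dynamics}

Let $\Hh$ be the upper half-plane and $\hat\R=\R\cup\{\infty\}$.

\begin{definition}
A \emph{Cauchy map} is a function
\begin{equation}\label{eq:T}
T(x)=c+\int_{\hat\R}\frac{1+tx}{t-x}\,d\sigma(t),
\end{equation}
where $c\in\R$ and $\sigma$ is a nonzero finite positive measure that is singular with respect to Lebesgue measure. The integrand is $x$ at $t=\infty$. The \emph{degree} $K\le\infty$ is the number of points in the support of $\sigma$.
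\end{definition}

Formula \eqref{eq:T} defines a holomorphic self-map of $\Hh$ whose boundary values are real almost everywhere. Conversely, every such self-map has this form. Letac \cite{Le} showed that, up to sign, these are exactly the maps that send Cauchy distributions to Cauchy distributions. If $K<\infty$, then $T$ is rational and has $K$ increasing full branches. On the real line, $T'$ denotes the angular derivative
\begin{equation}\label{eq:der}
T'(x)=\int_{\hat\R}\frac{1+t^2}{(t-x)^2}\,d\sigma(t)\in(0,\infty].
\end{equation}
It is the ordinary derivative off the support of $\sigma$.

For example, $F_K(\cot\theta)=\cot K\theta$ defines an odd Cauchy map of degree $K$. The ESGB transformations are
\[
U_{K,\alpha,\beta}=h^{-1}\circ(\alpha KF_K)\circ h,\qquad h(x)=|x|^\beta\operatorname{sgn}x .
\]
The GB transformation $\alpha(x-1/x)$ is the case $K=2$, $\beta=1$.

\section{Invariant density}

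For $w\in\Hh$, let $\rho_w(x)=\pi^{-1}\im w/|x-w|^2$. This Cauchy density is the Poisson kernel of $\Hh$. Hence a Cauchy map $T$ carries $\rho_w$ to $\rho_{T(w)}$.

\begin{definition}
A Cauchy map is \emph{chaotic} if $K\ge2$ and $T(w)=w$ for some $w\in\Hh$. In that case we put
\[
r=|T'(w)|,\qquad \kappa=-\log r,\qquad \lambda=\int_\R\log T'(x)\,\rho_w(x)\,dx .
\]
\end{definition}

The density $\rho_w$ is then invariant. By the Schwarz lemma, $w$ is unique and $r<1$.

The map $\phi(x)=(x-w)/(x-\bar w)$ carries $\rho_w\,dx$ to the uniform probability measure $m$ on the unit circle. It conjugates $T$ to
\[
B(z)=zf(z),\qquad |f(0)|=r,
\]
where $f$ is an inner function of the unit disc of degree $K-1$. Every nonconstant inner function $f$ arises in this way.

Write $P_a(\zeta)=(1-|a|^2)/|\zeta-a|^2$. We use two classical facts about a nonconstant inner function $f$.
\begin{itemize}
\item[(F1)] The image of $m$ under $f$ is $P_{f(0)}\,m$. This is L\"owner's lemma.
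\item[(F2)] Suppose that $f$ has zeros $a_j$ and singular factor $\exp(-\int\frac{\xi+z}{\xi-z}\,d\mu(\xi))$. Then its angular derivative on the circle satisfies \cite{AC}
\[
|f'(\zeta)|=\sum_jP_{a_j}(\zeta)+2\int\frac{d\mu(\xi)}{|\xi-\zeta|^2}.
\]
\end{itemize}

By (F2), $|B'|=1+|f'|$ on the circle. The chain rule gives $|B'|\circ\phi=T'\cdot(\rho_w\circ T)/\rho_w$. Since $\log\rho_w$ is integrable with respect to the invariant density, we obtain
\begin{equation}\label{eq:lam}
\lambda=\int\log|B'|\,dm=\int\log(1+|f'|)\,dm\in(0,\infty].
\end{equation}

The same cancellation applies to the conjugacy $h$, because $\log|x|$ is integrable with respect to $\rho_w$. Moreover, $F_K$ is odd, so the sign of $\alpha$ affects neither the invariant density nor the modulus of the derivative. Therefore $U_{K,\alpha,\beta}$ has the same Lyapunov exponent as $|\alpha|KF_K$.

\section{Exactness}

An inner function that fixes $0$ and is not a rotation is exact with respect to $m$ \cite{Aa,Ne}. Thus every chaotic Cauchy map is exact, and $\lambda$ is the time average of $\log T'$ along almost every orbit. It also equals the Kolmogorov--Sinai entropy \cite{Ma,Cr}.

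The number $\kappa$ is the inverse of a correlation time. Indeed, the observable $\phi$ has mean zero, and its autocorrelation is the first Taylor coefficient of the iterate $B^n$:
\[
\Big|\int_\R\phi(T^nx)\,\overline{\phi(x)}\,\rho_w(x)\,dx\Big|=|B'(0)|^n=e^{-\kappa n}.
\]
For finite $K$, $r$ is also the modulus of the second eigenvalue of the transfer operator on analytic functions \cite{BJS}.

\section{L\'evy flight}

This section does not assume analyticity. Let $S$ be a map of $\R/\Z$ that preserves Lebesgue measure. Suppose that the circle, minus finitely many points, is the union of $K$ open arcs on each of which $S$ is injective, monotone and absolutely continuous. Any piecewise $C^1$, piecewise monotone map with a positive invariant density takes this form when its distribution function is used as the coordinate.

Put $\lambda=\int\log|S'|\,d\theta$. Define the \emph{step} by $\Delta(\theta)=S(\theta)-\theta$ on increasing branches and by $\Delta(\theta)=S(\theta)+\theta$ on decreasing branches.

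\begin{theorem}\label{th:step}
Let $p$ be the density of the absolutely continuous part of the distribution of $\Delta$ on $\R/\Z$. Then
\begin{equation}\label{eq:step}
\int p\log\Big(1+\frac1p\Big)\,du\ \le\ \lambda\ \le\ \int p\log\Big(1+\frac Mp\Big)\,du
\end{equation}
with $M=K$. If $S$ is an orientation-preserving covering of degree $K\ge2$, then \eqref{eq:step} holds with $M=K-1$.
\end{theorem}

\begin{proof}
For a measurable subset $E$ of one arc, invariance gives
\[
|E|\le|S^{-1}(SE)|=|SE|=\int_E|S'|\,d\theta .
\]
Hence $|S'|\ge1$ almost everywhere. On each arc, $\Delta$ is therefore monotone, $|\Delta'|=|S'|-1$, and the total variation of $\Delta$ is less than $1$.

It follows that a point $u$ has at most $K$ preimages $\theta_j$ at which $0<|\Delta'(\theta_j)|<\infty$. In the case of a covering, $\Delta$ is monotone of degree $K-1$, so there are at most $K-1$ such preimages. Put $t_j=1/|\Delta'(\theta_j)|$.

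The set $\{\Delta'=0\}$ has an image of measure zero and contributes nothing to $\lambda$. The change of variables $u=\Delta(\theta)$ thus gives
\[
p(u)=\sum_jt_j,\qquad \lambda=\int\sum_j\psi(t_j)\,du,\qquad \psi(t)=t\log\Big(1+\frac1t\Big).
\]
Here $\psi(0)=0$ and $\psi''(t)=-1/(t(1+t)^2)<0$. Subadditivity and Jensen's inequality yield
\[
\psi(p)\le\sum_j\psi(t_j)\le M\psi(p/M),
\]
and integration proves \eqref{eq:step}.
\end{proof}

By strict concavity, the upper bound is an equality exactly when there are $M$ equal numbers $t_j$ for almost every $u$ with $p(u)>0$.

\begin{corollary}\label{co:levy}
Let $S_\eps$ be a family of such maps with $K$ bounded. Let $\eta>0$ and $\ell=\eps^{1/(1+\eta)}$. Suppose that, after a translation of $u$, there is a constant $C$ such that
\[
C^{-1}\eps|u|^{-1-\eta}\le p_\eps(u)\le C\eps|u|^{-1-\eta}\qquad\text{for }C\ell\le|u|\le\tfrac12 .
\]
Then $\lambda\asymp\eps^{1/(1+\eta)}$ as $\eps\to0$, that is, the ratio stays between two positive constants.
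\end{corollary}

\begin{proof}
The function $\psi$ is increasing and less than $1$. Hence $\lambda$ lies between $\int\psi(p)\,du$ and $K\int\psi(p)\,du$. Substituting $u=\ell y$, we find for small $\eps$ that
\[
C\ell\,\psi\big(C^{-1}(2C)^{-1-\eta}\big)\le\int\psi(p)\,du\le2C\ell+2\ell\int_C^\infty\psi(Cy^{-1-\eta})\,dy .
\]
The last integral is finite.
\end{proof}

Every L\'evy index $\eta>0$ is realised. On $[0,1]$, put
\[
v(y)=\frac{\eps}{2\eps+\min(y,1-y)^{1+\eta}},\qquad Q=\int_0^1v\,dy=O(\ell).
\]
The inverse branches $y\mapsto\int_0^yv$ and $y\mapsto Q+\int_0^y(1-v)$ define an expanding map that preserves Lebesgue measure. Steps on the second branch lie in $[-Q,0]$. On the first branch, the step differs from $y$ by at most $Q$ and has density $v(y)/(1-v(y))$. The hypothesis of Corollary~\ref{co:levy} follows.

For a chaotic Cauchy map of finite degree, $e^{2\pi i\Delta}=f$. By (F1), the steps follow the wrapped Cauchy law $P_{f(0)}$, so $\eta=1$ and $\eps=1-r$. In this case the $t_j$ are the masses of the Clark measures of $f$ \cite{Cl}. The parameter $\beta$ of the ESGB transformations changes the tail of the invariant density, but it does not change the law of the steps.

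\section{Critical exponent of the Lyapunov exponent}

Let $\eps>0$ be the distance of the parameter from its critical value. We adopt the definition of $\nu$ in \cite{OU21} and apply it to $\kappa$ as well:
\[
\nu=\sup\{x:\lambda/\eps^x\to0\text{ as }\eps\to0\},\qquad
\nu_\kappa=\sup\{x:\kappa/\eps^x\to0\text{ as }\eps\to0\}.
\]
For $n\ge1$ and $0\le r<1$, put $s=1-r^2$ and
\begin{equation}\label{eq:Lambda}
\Lambda_n(r)=\log\Bigg(1+\frac{(n-1)s}{2}+\sqrt{ns+\frac{(n-1)^2s^2}{4}}\,\Bigg).
\end{equation}
In particular, $\Lambda_1(r)=\log(1+\sqrt{1-r^2})$.

\begin{theorem}\label{th:main}
Let $T$ be a chaotic Cauchy map of degree $K\le\infty$.
\begin{itemize}
\item[(i)] We have $\lambda\ge\Lambda_1(r)$, with equality if and only if $K=2$.
\item[(ii)] If $K<\infty$, then $\lambda\le\Lambda_{K-1}(r)$. Equality holds if and only if $f(z)=f_0(z^{K-1})$ for an automorphism $f_0$ of the disc.
\item[(iii)] For each finite $K\ge3$ and each $r\in[0,1)$, every value of $\lambda$ in $(\Lambda_1(r),\Lambda_{K-1}(r)]$ is attained.
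\end{itemize}
\end{theorem}

\begin{proof}
Let $a=f(0)$ and $\iota(z)=(a-z)/(1-\bar az)$. This involution satisfies $|\iota'|=P_a$ and $P_a\circ\iota=1/P_a$ on the circle. Changing variables by $\iota$ gives the first equality in
\begin{equation}\label{eq:int}
\int P_a\log\Big(1+\frac n{P_a}\Big)\,dm=\int\log(1+nP_a)\,dm=\Lambda_n(r).
\end{equation}
For the second equality, write
\[
1+nP_a=\frac{2+(n-1)s-2r\cos\theta}{|1-re^{i\theta}|^2}.
\]
The logarithm of the denominator has mean zero. For $Y>2r$, the mean of $\log(Y-2r\cos\theta)$ is $\log\frac12(Y+\sqrt{Y^2-4r^2})$. Taking $Y=2+(n-1)s$ gives \eqref{eq:Lambda}.

(i) The inner function $\iota\circ f$ vanishes at $0$, and $P_0=1$. By (F2),
\[
(P_a\circ f)\,|f'|=|(\iota\circ f)'|\ge1\qquad\text{almost everywhere on the circle}.
\]
This is Julia's inequality. It is an equality if $f$ has degree one, and (F2) shows that it is strict otherwise. From \eqref{eq:lam}, (F1) and \eqref{eq:int},
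\[
\lambda\ge\int\log\Big(1+\frac1{P_a\circ f}\Big)\,dm=\int P_a\log\Big(1+\frac1{P_a}\Big)\,dm=\Lambda_1(r).
\]
Equality holds exactly when $f$ has degree one.

(ii) Put $n=K-1$. On the circle, $B$ is an orientation-preserving covering of degree $K$ whose steps have density $P_a$. Theorem~\ref{th:step} and \eqref{eq:int} give $\lambda\le\Lambda_n(r)$.

Equality holds exactly when $|f'|$ is constant on almost every fibre of $f$ in the circle, and hence, by continuity, on every fibre. Let $\tau$ send each point of the circle to the next point of its fibre. Since $f\circ\tau=f$, the condition says that $|\tau'|=1$. Thus $\tau$ is the rotation by $2\pi/n$, which means that $f(z)=f_0(z^n)$ with $f_0$ of degree one. Conversely, $|f'|$ is constant on the fibres of any such $f$.

(iii) The Blaschke products of degree $n=K-1$ with $|f(0)|=r$ are the functions $\iota\circ(zf_1)$, where $|a|=r$ and $f_1$ is any Blaschke product of degree $n-1$. They form a connected set on which $\lambda$ is continuous. By (ii), the maximum of $\lambda$ on this set is $\Lambda_n(r)$.

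For $r<r'<1$, take $f=f_2f_3$, where $f_2$ has degree one with $|f_2(0)|=r/r'$, and $f_3$ has degree $n-1$ with $|f_3(0)|=r'$. Since $1+|f'|\le(1+|f_2'|)(1+|f_3'|)$, part (ii) gives
\[
\lambda\le\Lambda_1(r/r')+\Lambda_{n-1}(r')\longrightarrow\Lambda_1(r)\qquad(r'\to1).
\]
Together with (i), this shows that the infimum is $\Lambda_1(r)$ and that it is not attained.
\end{proof}

Inequality \eqref{eq:intro} follows because $s\le\sqrt s$ implies $e^{\Lambda_n(r)}-1\le n\sqrt s$. For the GB transformation, $r=|2\alpha-1|$, and (i) returns the formula $\lambda=\log(1+2\sqrt{\alpha(1-\alpha)})$ of \cite{UO}. Thus, for a given correlation time, no Cauchy map has a smaller Lyapunov exponent than the GB transformation.

\begin{corollary}\label{co:scaling}
Let $T_\eps$ be any family of chaotic Cauchy maps such that $\lambda\to0$ as $\eps\to0$. Then $\kappa\to0$ and $\nu\le\nu_\kappa/2$. If the degrees are at most $K<\infty$, then
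\[
1\le\liminf_{\eps\to0}\frac{\lambda}{\sqrt{2\kappa}}\le\limsup_{\eps\to0}\frac{\lambda}{\sqrt{2\kappa}}\le\sqrt{K-1},
\qquad\text{and hence}\qquad \nu=\frac{\nu_\kappa}{2}.
\]
Both constants are attained.
\end{corollary}

\begin{proof}
Theorem~\ref{th:main}(i) forces $r\to1$. By \eqref{eq:Lambda}, $\Lambda_n(r)=\sqrt{2n\kappa}+O(\kappa)$ for fixed $n$. The assertions now follow from Theorem~\ref{th:main}(i) and (ii) and their equality cases.
\end{proof}

The corollary requires no continuity in $\eps$, no symmetry, and no assumption on the type of bifurcation. We next determine both exponents for the families $\alpha R$, which include the ESGB transformations. No transversality condition is needed.

\begin{theorem}\label{th:scaled}
Let $R$ be a Cauchy map of degree $K\ge2$, and let $\alpha_c\in[0,\infty)$. Suppose that $\alpha R$ is chaotic for all $\alpha>0$ close to $\alpha_c$ on one side. If $\alpha_c>0$, suppose that it is chaotic for no $\alpha$ close to $\alpha_c$ on the other side.

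If $K=\infty$, suppose in addition that $\int|\log R'|\,\rho_i\,dx<\infty$, and that the fixed point $w(\alpha)$ tends to a point of $\hat\R$ near which $R$ is meromorphic.

Then there are constants $A,A'>0$ such that, with $\eps=|\alpha-\alpha_c|$,
\[
\lambda=A\sqrt\eps+O(\eps),\qquad \kappa=A'\eps+o(\eps).
\]
In particular, $\nu=\frac12$ and $\nu_\kappa=1$.
\end{theorem}

\begin{proof}
(i) \emph{The fixed point.} Put $g(x)=x/R(x)$, so that $g(w(\alpha))=\alpha$. Suppose first that $K<\infty$. The continuous curve $w(\alpha)$ can accumulate only on the finite set $g^{-1}(\alpha_c)$, so it has a limit $x_c$. If $x_c$ were in $\Hh$, then $\alpha_c=g(x_c)\neq0$, and the openness of $g$ would give fixed points in $\Hh$ on both sides of $\alpha_c$. Hence $x_c\in\hat\R$. For $K=\infty$ this is a hypothesis.

Because $R$ preserves $\Hh$ and is real on the boundary, it is locally injective at $x_c$. In particular, a pole at $x_c$ is simple. So if $x_c=\infty$, then $\alpha_c=g(\infty)\ne0$. In this case we conjugate by $x\mapsto-1/x$, which replaces $R$ by $-1/R(-1/x)$ and $\alpha$ by $1/\alpha$, and which preserves $\lambda$, $\kappa$ and the hypotheses. We may therefore assume that $x_c\in\R$.

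Let $k$ be the local degree of $g$ at $x_c$. Both $w$ and $\bar w$ solve $g=\alpha$, so $k\ge2$. If $\alpha_c>0$ and $k\ge3$, then $g=\alpha$ has solutions in $\Hh$ on both sides of $\alpha_c$, which is excluded. If $\alpha_c=0$, then $k\le2$ because a pole of $R$ is simple. Hence $k=2$, and
\begin{equation}\label{eq:w}
\re w=x_c+O(\eps),\qquad \gamma:=\im w=\sqrt{2\eps/|g''(x_c)|}+O(\eps).
\end{equation}

(ii) \emph{The decay rate.} Since $\gamma=\alpha\im R(w)$, we have $r=\gamma|R'(w)|/\im R(w)$. This quotient is unchanged when $R$ is replaced by $-1/R$. In this step we may thus assume that $R(x_c)$ is finite. Taylor expansion about $\re w$ gives
\[
r=1-\tfrac13\gamma^2\,\mathcal S(\re w)+O(\gamma^4),\qquad
\mathcal S=\frac{R'''}{R'}-\frac32\Big(\frac{R''}{R'}\Big)^2 .
\]
Let $\sigma$ be the measure of $R$. Differentiating \eqref{eq:der} shows that $\mathcal S(x_c)$ is six times the variance of $1/(t-x_c)$ under the probability measure proportional to $(1+t^2)(t-x_c)^{-2}d\sigma(t)$. As $\sigma$ is not a single atom, $\mathcal S(x_c)>0$. Hence $\kappa\sim\frac13\mathcal S(x_c)\gamma^2$, and \eqref{eq:w} gives the assertion about $\kappa$.

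(iii) \emph{The Lyapunov exponent.} Since $r=\alpha|R'(w)|$, we can write
\[
\lambda=\log r+V(w),\qquad V(w)=\int_\R\log R'(x)\,\rho_w(x)\,dx-\log|R'(w)| .
\]
This is the splitting that underlies Jensen's formula for the entropy; see \cite{Iv}.

Near $x_c$, the derivative $R'(x)$ is $(x-x_c)^{-j}$ times a positive analytic function, with $j\in\{0,2\}$. The Poisson integral of $\log|x-x_c|$ is $\log|w-x_c|$, so the factor $(x-x_c)^{-j}$ cancels in $V$. Thus $V$ is harmonic in a half-disc about $x_c$ and tends to zero on its diameter. By the reflection principle,
\[
V(w)=c_0\im w+O(|w-x_c|^2)
\]
for some real $c_0$. Hence $\lambda=c_0\gamma+O(\eps)$. Theorem~\ref{th:main}(i) and step (ii) give $c_0\ge\sqrt{2\mathcal S(x_c)/3}>0$. Equation \eqref{eq:w} completes the proof.
\end{proof}

Taking $R=KF_K$ gives $\nu=\frac12$ at all the critical points of \cite{OU21}, for every $\beta$. The amplitudes are listed in the Appendix. An example with $K=\infty$ is $\alpha\tan x$ at $\alpha_c=1$.

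It remains to see whether the inequality $\nu\le\nu_\kappa/2$ can be strict. Let $H$ be any Cauchy map other than the identity with $H(i)=i$. Equivalently, $c=0$ in \eqref{eq:T} and $\sigma\neq\delta_\infty$ is a probability measure. Consider
\begin{equation}\label{eq:ray}
T_\eps(x)=(1-\eps)x+\eps H(x),\qquad 0<\eps<1 .
\end{equation}
Each $T_\eps$ is chaotic, with the same invariant density $\rho_i$. The choice $H(x)=-1/x$ gives the GB transformations, up to rescaling.

Let $\omega$ be the measure on $\R/\Z$ that corresponds to $d\sigma(t)/(1+t^2)$ under $t=\cot\pi\xi$, and let $|\omega|$ be its total mass. For $0<q<1$, its R\'enyi dimensions \cite{HP} are
\[
D_q=\limsup_{n\to\infty}\frac{\log Z_n(q)}{(1-q)\,n\log2}\in[0,1],\qquad Z_n(q)=\sum_J\omega(J)^q,
\]
where $J$ runs over the dyadic arcs of length $2^{-n}$.

\begin{theorem}\label{th:fractal}
For the family \eqref{eq:ray}, $\kappa\sim2|\omega|\eps$, so that $\nu_\kappa=1$. Moreover, the following hold.
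\begin{itemize}
\item[(i)] If $\omega$ is purely atomic with masses $\omega_j$, then $\lambda/\sqrt\eps\to2\sum_j\sqrt{\omega_j}$. Otherwise $\lambda/\sqrt\eps\to\infty$. Thus $\lambda\sim A\sqrt\eps$ with $A$ finite if and only if $\omega$ is purely atomic and $\sum_j\sqrt{\omega_j}<\infty$.
\item[(ii)] Suppose that $D_q<(1-2q)/(1-q)$ for some $q\in(0,\frac12)$. This holds whenever the support of $\omega$ has upper box dimension less than $1$. Then $\nu$ is the unique solution in $(0,1)$ of
\begin{equation}\label{eq:hyper}
\nu=\frac{1-D_\nu}{2-D_\nu}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We have $\re H'(i)=\int\frac{t^2-1}{t^2+1}\,d\sigma=1-2|\omega|$. Hence $r=|1-\eps+\eps H'(i)|=1-2|\omega|\eps+O(\eps^2)$, which proves the first assertion.

Put $x=\cot\pi\theta$, which turns $\rho_i\,dx$ into $d\theta$, and regard $\sigma$ as a measure in $\xi$. Define $W$ and $I$ by
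\[
W(\theta)=\int\frac{d\omega(\xi)}{\sin^2\pi(\theta-\xi)},\qquad I(\eps)=\int_0^1\log(1+\eps W)\,d\theta .
\]
By \eqref{eq:der} and the definition of $\omega$,
\[
H'=\int\frac{\sin^2\pi\theta}{\sin^2\pi(\theta-\xi)}\,d\sigma(\xi),\qquad
W=\int\frac{\sin^2\pi\xi}{\sin^2\pi(\theta-\xi)}\,d\sigma(\xi).
\]
The numbers $|\sin\pi\theta|$ and $|\sin\pi\xi|$ differ by at most $|\sin\pi(\theta-\xi)|$. Minkowski's inequality in $L^2(\sigma)$ then gives $\sqrt{H'}\le\sqrt W+1$ and $\sqrt W\le\sqrt{H'}+1$ almost everywhere. For $0<\delta\le1$ it follows that
\[
H'\le(1+\delta)W+2/\delta,\qquad W\le(1+\delta)H'+2/\delta .
\]
Combining this with $(1-\eps)(1+\eps H')\le T_\eps'\le1+\eps H'$, we obtain, for $\eps\le\frac12$ and a constant $C_\delta$,
\begin{equation}\label{eq:compare}
I\Big(\frac{\eps}{1+\delta}\Big)-C_\delta\eps\ \le\ \lambda\ \le\ I\big((1+\delta)\eps\big)+C_\delta\eps .
\end{equation}
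Since $\delta$ is arbitrary, it suffices to prove both statements for $I$.

(i) For a single atom of mass $\omega_j$, the integral $I$ equals $2\operatorname{arsinh}\sqrt{\eps\omega_j}\le2\sqrt{\eps\omega_j}$. If $\omega$ is purely atomic, subadditivity of $\log(1+y)$ gives $I(\eps)\le2\sqrt\eps\sum_j\sqrt{\omega_j}$.

For the lower bound, let $E_1,\dots,E_N$ be disjoint compact sets of positive $\omega$-measure. Define $W_k$ as $W$, with $\omega$ restricted to $E_k$. By (F2), $\eps W_k=|f'|$ for the singular inner function $f$ with measure $2\eps\,\omega|_{E_k}$. This function has $|f(0)|=e^{-2\eps\omega(E_k)}$. Theorem~\ref{th:main}(i) and \eqref{eq:lam} therefore give
\[
\int_0^1\log(1+\eps W_k)\,d\theta\ge2\sqrt{\eps\,\omega(E_k)}-O(\eps).
\]
Choose disjoint neighbourhoods of the sets $E_k$. Outside the $k$th neighbourhood $W_k$ is bounded, so that part of the circle contributes $O(\eps)$ to the integral. Since $W\ge W_k$, summing over the neighbourhoods yields
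\[
\liminf_{\eps\to0}\frac{I(\eps)}{\sqrt\eps}\ge2\sum_{k=1}^N\sqrt{\omega(E_k)} .
\]
If $\omega$ is purely atomic, take the $E_k$ to be single atoms and increase $N$. If $\omega$ has a nonatomic part of mass $\mu>0$, we can choose the $E_k$ with $\omega(E_k)\ge\mu/(2N)$. The right-hand side is then at least $\sqrt{2N\mu}$, and $N$ is arbitrary.

(ii) Put $\Phi(q)=(1-q)D_q-(1-2q)$. Its zeros are the solutions of \eqref{eq:hyper}. Each $\log Z_n$ is convex in $q$, so $\Phi$ is convex on $(0,1)$. We have $\Phi(q)\le q$ and $\Phi(\frac12)\ge0$, and by hypothesis $\Phi$ is negative somewhere in $(0,\frac12)$. Hence $\Phi$ has a unique zero $q_*$, which lies in $(0,\frac12]$, with $\Phi<0$ on $(0,q_*)$ and $\Phi>0$ on $(q_*,1)$. If the support has upper box dimension $d<1$, then H\"older's inequality gives $D_q\le d$, and the hypothesis holds for small $q$.

We claim that, for $0<q<1$,
\begin{equation}\label{eq:dyadic}
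\pi^{-2q}\sup_n2^{-n(1-2q)}Z_n(q)\ \le\ \int_0^1W^q\,d\theta\ \le\ 3\sum_{n\ge0}2^{-n(1-2q)}Z_n(q).
\end{equation}
On a dyadic arc $J$ of length $2^{-n}$, we have $W\ge\pi^{-2}4^n\omega(J)$. This proves the left inequality.

For the right inequality, let $J_n(\theta)$ be the union of the dyadic arc of length $2^{-n}$ containing $\theta$ and its two neighbours. If $\xi\notin J_{n+1}(\theta)$, then $|\sin\pi(\theta-\xi)|\ge2^{-n}$. Thus $W(\theta)\le\sum_n4^n\omega(J_n(\theta))$ unless $\theta$ is an atom. Raising this to the power $q$ term by term and integrating proves the claim.

By \eqref{eq:dyadic}, $W^q$ is integrable for $q<q_*$ and is not integrable for $q_*<q<1$. For $q<q_*$, the inequality $\log(1+y)\le y^q/q$ gives $I(\eps)=O(\eps^q)$. Hence $\nu\ge q_*$.

Conversely, suppose that $I(\eps)=O(\eps^x)$ for some $x\in(q_*,1)$. The set $\{W>1/\eps\}$ then has measure at most $I(\eps)/\log2=O(\eps^x)$. So $W^q$ is integrable for every $q<x$, which is a contradiction. Therefore $\nu=q_*$.
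\end{proof}

For example, let $\omega$ be a multiple of the uniform measure on a symmetric self-similar Cantor set of dimension $d\in(0,1)$, placed away from $\xi=0$. Then $Z_n(q)\asymp2^{nd(1-q)}$, so $D_q=d$ and
\[
\nu=\frac{1-d}{2-d}.
\]
This takes every value in $(0,\frac12)$, although the invariant density is always the same Cauchy density. The middle-third Cantor set gives $\nu=\log(3/2)/\log(9/2)$.

The integrability of $W^q$ is a classical question about derivatives of singular inner functions. Thresholds of the form $(1-d)/(2-d)$ occur in that theory; see Ahern \cite{Ah} and Ivrii and Nicolau \cite{IN}. Theorem~\ref{th:fractal}(ii) identifies the threshold through the full spectrum $D_q$ and shows that it is the critical exponent of the Lyapunov exponent.

\section{Conclusion}

We determined the exact relation between the Lyapunov exponent and the correlation time for Cauchy-preserving maps. With a bounded number of branches, it implies $\nu=\nu_\kappa/2$ along every approach to criticality. For the rational families $\alpha R$, the decay rate $\kappa$ vanishes linearly at every transition to chaos, and $\nu=\frac12$ follows. This contains the result for the ESGB transformations \cite{OU21} and answers the question about scaling relations raised there, for the whole class of Cauchy maps of finite degree.

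We also found two mechanisms that change the exponent. Steps with L\'evy index $\eta$ give $\nu=1/(1+\eta)$, and a fractal distribution of poles gives \eqref{eq:hyper}. These examples degenerate at the critical point, so they do not conflict with the prediction of Pomeau and Manneville for generic smooth maps, which we have not addressed. For the family \eqref{eq:ray}, one case is left open. If the hypothesis of Theorem~\ref{th:fractal}(ii) fails while $\Phi$ vanishes on an interval, then \eqref{eq:hyper} does not single out a value of $\nu$.

\appendix
\section{Amplitudes for the ESGB transformations}

We may take $\alpha>0$ and $\beta=1$. The fixed point of $\alpha KF_K$ is $i\gamma$, where
\begin{equation}\label{eq:gamma}
\gamma=\alpha K\,\frac{(\gamma+1)^K+(\gamma-1)^K}{(\gamma+1)^K-(\gamma-1)^K}.
\end{equation}
A positive solution exists for $0<\alpha<1$ if $K$ is even, and for $K^{-2}<\alpha<1$ if $K$ is odd \cite{OU18}. There is none for $\alpha>1$, or for odd $K$ and $\alpha<K^{-2}$, since $\infty$ or $0$, respectively, is then an attracting fixed point.

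We have $F_K'=K(1+F_K^2)/(1+x^2)$. If $x$ has density $\rho_{i\gamma}$, then $F_K(x)$ has density $\rho_{i\gamma/(\alpha K)}$. Using $\int\log(1+x^2)\rho_{iy}\,dx=2\log(1+y)$, we obtain
\begin{equation}\label{eq:closed}
\lambda=2\log\frac{\alpha K+\gamma}{\sqrt\alpha\,(1+\gamma)} .
\end{equation}
A closed formula of this kind for the related trigonometric maps appears in \cite{JBKN}.

Expanding \eqref{eq:gamma} gives $\alpha=1-\frac13(K^2-1)\gamma^{-2}+O(\gamma^{-4})$ as $\gamma\to\infty$. As $\gamma\to0$, it gives $\alpha=K^{-2}\big(1+\frac13(K^2-1)\gamma^2\big)+O(\gamma^4)$ for odd $K$, and $\alpha=\gamma^2+O(\gamma^4)$ for even $K$. In each case, \eqref{eq:closed} becomes $\lambda=2(K-1)\min(\gamma,1/\gamma)+O(\eps)$. Hence $\lambda=A\sqrt\eps+O(\eps)$ for every $\beta$, with
\[
A=\begin{cases}
2\sqrt{3(K-1)/(K+1)}, & |\alpha|\to1,\\[2pt]
2K\sqrt{3(K-1)/(K+1)}, & |\alpha|\to K^{-2},\ K\text{ odd},\\[2pt]
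2(K-1), & \alpha\to0,\ K\text{ even}.
\end{cases}
\]
In particular, there is no logarithmic correction at $\alpha=0$.

\begin{thebibliography}{99}
\bibitem{PM} Y. Pomeau and P. Manneville, Commun. Math. Phys. \textbf{74}, 189 (1980).
\bibitem{HHS} J. E. Hirsch, B. A. Huberman and D. J. Scalapino, Phys. Rev. A \textbf{25}, 519 (1982).
\bibitem{HY} A. J. Homburg and T. Young, Discrete Contin. Dyn. Syst. \textbf{17}, 21 (2007).
\bibitem{JBKN} M. A. Jafarizadeh, S. Behnia, S. Khorram and H. Nagshara, J. Stat. Phys. \textbf{104}, 1013 (2001); arXiv:nlin/0003036.
\bibitem{UO} K. Umeno and K. Okubo, Prog. Theor. Exp. Phys. \textbf{2016}, 021A01 (2016).
\bibitem{OU18} K. Okubo and K. Umeno, \emph{Universality of the route to chaos: exact analysis}, arXiv:1708.00692.
\bibitem{OU21} K. Okubo and K. Umeno, \emph{Universal critical behavior of transition to chaos: intermittency route}, arXiv:2109.14485.
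\bibitem{Po} Ch. Pommerenke, Math. Ann. \textbf{256}, 43 (1981).
\bibitem{EFRS} V. Evdoridou, N. Fagella, P. J. Rippon and G. M. Stallard, \emph{Non-autonomous dynamics of inner functions: mixing and entropy}, arXiv:2609.31476.
\bibitem{Le} G. Letac, Proc. Amer. Math. Soc. \textbf{67}, 277 (1977).
\bibitem{AC} P. R. Ahern and D. N. Clark, Michigan Math. J. \textbf{21}, 115 (1974).
\bibitem{Aa} J. Aaronson, Ann. Inst. H. Poincar\'e B \textbf{14}, 233 (1978).
\bibitem{Ne} J. H. Neuwirth, Israel J. Math. \textbf{31}, 359 (1978).
\bibitem{Ma} N. F. G. Martin, Bull. London Math. Soc. \textbf{15}, 343 (1983).
\bibitem{Cr} M. Craizer, Israel J. Math. \textbf{74}, 129 (1991).
\bibitem{BJS} O. F. Bandtlow, W. Just and J. Slipantschuk, Ann. Inst. H. Poincar\'e C \textbf{34}, 31 (2017).
\bibitem{Cl} D. N. Clark, J. Analyse Math. \textbf{25}, 169 (1972).
\bibitem{Iv} O. Ivrii, \emph{Stable convergence of inner functions}, arXiv:1802.05772.
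\bibitem{HP} H. G. E. Hentschel and I. Procaccia, Physica D \textbf{8}, 435 (1983).
\bibitem{Ah} P. Ahern, Indiana Univ. Math. J. \textbf{28}, 311 (1979).
\bibitem{IN} O. Ivrii and A. Nicolau, \emph{Beurling--Carleson sets, inner functions and a semi-linear equation}, arXiv:2210.01270.
\end{thebibliography}

\end{document}
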